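\documentclass[preprint,pra,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Res}{Res}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Complete classification of localized waves\\ for the Alice-Bob Boussinesq systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The prohibitions that Lou found among the Hirota solutions of the Alice-Bob Boussinesq (ABB) systems are extended to a classification which uses no ansatz and no genericity assumption. Let $A$ be a real smooth solution on the whole $(x,t)$ plane with Schwartz initial value. It is proved that either $A^2$ has a positive lower mean value over space-time, or $A$ is an explicit finite superposition of solitons and of breathers of arbitrary order. The same alternative holds for the local Boussinesq system. Shifted parity and delayed time reversal each force the solitons and breathers into counter-propagating pairs, and the right-moving members may be prescribed freely. Thus the soliton number is even for every such solution with bounded $L^2$ norm. However, pursuant collisions do occur once two soliton pairs are present, and odd soliton numbers occur on negative backgrounds.
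\end{abstract}

\maketitle

\section{Introduction}

Integrable equations which couple the values of a field at two distant points have been widely studied since Ablowitz and Musslimani introduced the nonlocal nonlinear Schr\"odinger equation \cite{AM}. Lou and Huang \cite{LH} built such Alice-Bob systems from the shifted parity $\hat P_s$ and the delayed time reversal $\hat T_d$; see \cite{Rev} for a review. In \cite{Lou}, Lou showed that
\begin{equation}
A_t=\tfrac12\big(A-B+(A+B)^2+A_{xx}+B_{xx}\big)_x \label{AB}
\end{equation}
is of Boussinesq type when
\begin{equation}
B=\hat P_sA=A(x_0-x,t)\qquad\text{or}\qquad B=\hat T_dA=A(x,t_0-t). \label{B}
\end{equation}
He imposed these reflections on Hirota's $n$-soliton formula \cite{Hir}, examined small $n$, and constructed a paired solution for each even $n$. He concluded that odd soliton numbers and pursuant (overtaking) interactions are prohibited. That argument concerns one formula, and it leaves open which solutions the equations themselves permit.

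For the underlying local equation, the Lax pair goes back to Zakharov \cite{Zak} and the inverse scattering theory to Deift, Tomei and Trubowitz \cite{DTT}; see \cite{BDT} for generic operators of any order. Breathers are known from \cite{TM,BZ}, and they are special Gram type lump chains of the KP-I equation \cite{LGZZ}. Charlier and Lenells \cite{CL} treated the equation with an additional term $u_{xx}$. They determined which simple poles give regular solitons and breathers, assuming finitely many simple poles and generic spectral data. The lump type solutions on a negative background were classified in \cite{LWY}.

The determinant formula used below is therefore of a known kind. Our contribution is its completeness under a mild condition on the size of the solution, together with its exact nonlocal reduction. We know of no earlier result of this type for either the local or the nonlocal system.

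Section II gives the Lax pair. Section III introduces the determinant solutions and states the two theorems. Section IV treats the spectral problem for arbitrary Schwartz data. Radiation is excluded in section V, and completeness is proved in section VI. The nonlocal conditions are solved in section VII, and section VIII is a summary.

\section{The ABB systems and their Lax pair}

After a translation, $x_0=t_0=0$. Put $u=A+B$ and $v=A-B$. Under the reflection which defines $B$, the field $u$ is even and $v$ is odd. Splitting \eqref{AB} by parity gives
\begin{equation}
u_t=v_x,\qquad v_t=(u^2+u_{xx})_x. \label{Bq}
\end{equation}
Conversely, a solution of \eqref{Bq} with these parities gives the ABB solution $A=(u+v)/2$. All fields are real and smooth.

With $h=iv/(4\sqrt3)$, system \eqref{Bq} is the compatibility condition of
\begin{equation}
L\psi\equiv\psi_{xxx}+\tfrac u2\psi_x+\big(\tfrac{u_x}4-h\big)\psi=p^3\psi,\qquad
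\psi_t=i\sqrt3\big(\psi_{xx}+\tfrac u3\psi\big). \label{Lax}
\end{equation}
For $Y=Y[\psi]=(\psi,\psi_x,\psi_{xx}+u\psi/4)^T$ this reads
\begin{equation}
Y_x=(J+U)Y,\qquad Y_t=i\sqrt3\,(J^2+V)Y, \label{sys}
\end{equation}
\[
J=\begin{pmatrix}0&1&0\\0&0&1\\p^3&0&0\end{pmatrix},\quad
U=\begin{pmatrix}0&0&0\\-\frac u4&0&0\\h&-\frac u4&0\end{pmatrix},\quad
V=\begin{pmatrix}\frac u{12}&0&0\\h+\frac{u_x}{12}&-\frac u6&0\\ \frac{u_{xx}}{12}+\frac{u^2}{16}&h-\frac{u_x}{12}&\frac u{12}\end{pmatrix}.
\]
We write $c$ for positive constants, and
\[
\omega=e^{2\pi i/3},\quad p^*=-\bar p,\quad e(p)=e^{px+i\sqrt3p^2t},\quad w(p)=(1,p,p^2)^T .
\]
In the eigenbasis $w(\omega^jp)$ of $J$ one has $U=O(1/p)$ and $V=O(1)$ as $p\to\infty$.

Two algebraic tools follow directly from \eqref{sys}. First, for $Y[f]=(f_1,f_2,f_3)^T$ and $Y[g]=(g_1,g_2,g_3)^T$, let $[f,g]=f_3\bar g_1-f_2\bar g_2+f_1\bar g_3$. This Hermitian form has signature $(+,-,-)$, and
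\begin{equation}
[f,g]_x=(Lf)\bar g+f\,\overline{Lg},\qquad [w(p),w(q^*)]=p^2+pq+q^2. \label{form}
\end{equation}
Second, if $f$ and $g$ solve $Ly=\lambda y$, then $f\times g=\overline{fg_x-f_xg}$ solves $Ly=-\bar\lambda y$. The vector $Y[f\times g]$ consists of the conjugated minors $12,13,23$ of $(Y[f],Y[g])$. Hence $[f\times g,g]=0$, and $w(z_1)\times w(z_2)=\overline{(z_2-z_1)}\,w(z_3^*)$ for the three cube roots $z_j$ of $\lambda$.

A solution of $Lf=p^3f$ at $t=0$ is called \emph{plane}, with exponent $p$ and limits $c_\pm$, if $e^{-px}Y[f]\to c_\pm w(p)$ as $x\to\pm\infty$. Cross products of plane solutions with different exponents are plane.

\section{Soliton-breather solutions and their classification}

The \emph{data} consist of finitely many distinct nonzero points $p_j$ with $\pi/6\le|\arg p_j|<\pi/3$, together with the parameters below. Put $\omega_j=\omega^{\mp1}$ for $\pm\im p_j>0$ and $q_j=\omega_jp_j$, so that $0\le\re q_j<\re p_j$.

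A point with $|\arg p_j|=\pi/6$ is a \emph{soliton}. It carries the order $m_j=1$, a number $C_j>0$ and the function $e(p_j)$. Any other point is a \emph{breather}, and then $\re q_j>0$. It carries an order $m_j\ge1$, a polynomial $\gamma_j$ of degree less than $m_j$ with $\gamma_j(p_j)\ne0$, and the functions
\begin{equation}
\partial_p^l\big[\gamma_j(p)e(p)+e(\omega_jp)\big]_{p=p_j},\qquad 0\le l<m_j. \label{br}
\end{equation}
Collect all these functions in a column $\phi$. Let $C$ be diagonal, with $C_j$ in the soliton positions and zeros elsewhere. Define
\begin{equation}
G=C+\int_{-\infty}^x\phi\phi^\dagger dx,\quad \tau=\det G,\quad u=6(\ln\tau)_{xx},\quad v=6(\ln\tau)_{xt}. \label{tau}
\end{equation}
The matrix $G$ is positive definite. Empty data give $\tau=1$.

For one soliton, $p_1=k(1\pm i/\sqrt3)$ and $\tau\sim\cosh(kx\mp2k^2t+\text{const})$, where $\sim$ omits the exponential of an affine function. For one breather of order one,
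\[
\tau\sim\cosh\re\theta+\frac{2\sqrt{\re p_1\re q_1}}{|p_1+\bar q_1|}\cos\im\theta,\qquad
\theta=(p_1-q_1)x\pm(p_1-q_1)^2t+\text{const}.
\]
In both cases the upper sign belongs to $\im p_1>0$ and gives a right-moving wave. Conjugating $p_1$ reverses the velocity.

For general data we need
\[
\beta_+(p)=\prod_j\Big(\frac{p-p_j}{p-p_j^*}\Big)^{m_j},\qquad
\beta_-(p)=\prod_{\rm breathers}\Big(\frac{p-q_j}{p-q_j^*}\Big)^{m_j},\qquad \beta=\beta_+\beta_-.
\]
Let $\Sigma_R=[-R,R]^2$.

\begin{theorem}
Let $(u,v)$ be a real smooth solution of \eqref{Bq} on $\mathbb R^2$ which is of Schwartz class at $t=0$. The following are equivalent:

(i) $\liminf_{R\to\infty}R^{-2}\iint_{\Sigma_R}(u^2+v^2)\,dx\,dt=0$;

(ii) $u$ and $v$ are bounded in $L^1(\mathbb R)\cap L^\infty(\mathbb R)$, uniformly in $t$;

(iii) $(u,v)$ is given by \eqref{tau}.

All data occur, and the solution determines its data.
\end{theorem}

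\begin{theorem}
Let $A$ be real and smooth on $\mathbb R^2$, of Schwartz class at $t=0$, and such that $\liminf_{R\to\infty}R^{-2}\iint_{\Sigma_R}A^2=0$. Then $A$ solves \eqref{AB} with \eqref{B} if and only if $A=3(\ln\tau)_{xx}+3(\ln\tau)_{xt}$ for data of the following form. Each $p_j$ has a partner $p_{j'}=\bar p_j$ with $m_{j'}=m_j$, and
\begin{align}
\hat T_d:&\quad C_{j'}=C_j, &&\gamma_{j'}(p)=\overline{\gamma_j(\bar p)};\label{Tc}\\
\hat P_s:&\quad C_jC_{j'}=|\beta'(p_j)|^2,&&\gamma_j(p)\overline{\gamma_{j'}(\bar p)}=-\bar\omega_j\frac{\beta(\omega_jp)}{\beta(p)}+O\big((p-p_j)^{m_j}\big).\label{Pc}
\end{align}
In either case the solutions correspond one-to-one to arbitrary data in the upper half-plane.
\end{theorem}

No decay or pointwise bound is assumed for $t\neq0$. We begin the proofs with the properties of \eqref{tau} and of its wave function
\begin{equation}
\Psi(x,t,p)=e(p)-\Big(\int_{-\infty}^xe(p)\phi^\dagger dx\Big)G^{-1}\phi , \label{Psi}
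\end{equation}
continued meromorphically from $\re p>0$.

\begin{lemma}
For any data, \eqref{tau} solves \eqref{Bq}, is of Schwartz class for each $t$, and satisfies (ii). Moreover $L\Psi=p^3\Psi$, and $\Psi$ is plane with limits $\beta_\pm(p)$.
\end{lemma}

\begin{proof}
We use the binary Darboux transformation of the KP equation \cite{ZS,MS}, in the following form. Let $\phi$ and $e(p)$, which solve $y_t=i\sqrt3y_{xx}$, also evolve by $y_s=y_{xxx}$. Then $(D_x^4-4D_xD_s-D_t^2)\tau\cdot\tau=0$ and $\Psi_s=L\Psi$.

Here $\phi_{xxx}=\Lambda\phi$ with a constant matrix $\Lambda$, and $\Lambda C+C\Lambda^\dagger=0$ because $p_j^3$ is imaginary for solitons. Thus $G(s)=e^{s\Lambda}G(0)e^{s\Lambda^\dagger}$. It follows that $D_xD_s\tau\cdot\tau=0$ and $\Psi_s=p^3\Psi$. This gives \eqref{Bq} and $L\Psi=p^3\Psi$.

For the bounds, let $\mathcal H_j^+\subset L^2(-\infty,0)$ be spanned by $y^le^{p_jy}$, $l<m_j$. For a breather define $\mathcal H_j^-$ likewise with $q_j$. For a soliton let $\mathcal H_j^-$ be spanned by a new unit vector $\varepsilon_j$, orthogonal to everything else. Let $X$ act as $\partial_y$ on functions and as zero on the $\varepsilon_j$. Then $G$ is the Gram matrix of the components of $\phi(x+y,t)$, with $\sqrt{C_j}\,\varepsilon_j$ added for solitons. The vectors belonging to $p_j$ span a subspace $W_j\subset\mathcal H_j^+\oplus\mathcal H_j^-$, which moves by $\exp(xX+i\sqrt3tX^2)$.

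Let $Z$ be the compact real algebraic set of all tuples of subspaces $W_j\subset\mathcal H_j^+\oplus\mathcal H_j^-$ of dimension $m_j$, with $W_j$ invariant under $X^3$ for breathers. The motion preserves $Z$. Each derivative of $\ln\tau$ of order at least two is the value along the orbit of a continuous semialgebraic function $\Phi$ on $Z$.

Split the Pl\"ucker vector of $W_j$ into components $\Omega_l\in\wedge^l\mathcal H_j^+\otimes\wedge^{m_j-l}\mathcal H_j^-$, and put $\kappa=\re(p_j-q_j)>0$. On the $l$th summand, $X$ acts as a scalar with real part $l\kappa+\text{const}$ plus a nilpotent operator. Choose Hermitian norms in which these nilpotent operators have norm at most $\kappa/4$. Then nonzero components obey
\[
\partial_x\ln(|\Omega_l|/|\Omega_{l'}|)\ge\kappa/2\qquad(l>l').
\]
Let $d_j$ be the ratio of the second largest $|\Omega_l|$ to the largest. At each time, $d_j\le\max_{l>l'}e^{-\kappa|x-x_{ll'}|/2}$ for suitable points $x_{ll'}$.

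If $d_j=0$, then $W_j$ is the sum of its intersections with $\mathcal H_j^\pm$. It is then $X$-invariant, because $X$ is a polynomial in $X^3$ on each $\mathcal H_j^\pm$. So if all $d_j$ vanish, $\ln\tau$ is affine and $\Phi=0$. The {\L}ojasiewicz inequality \cite[Cor.~2.6.7]{BCR} says that continuous semialgebraic functions on a compact semialgebraic set with $\{f=0\}\subset\{g=0\}$ satisfy $|g|\le c|f|^\vartheta$ for some $\vartheta>0$. Hence $|\Phi|\le c\sum_jd_j^\vartheta$, which proves (ii) and the Schwartz decay.

Finally, $\Omega_0$ and $\Omega_{m_j}$ are nonzero for our data, so $W_j\to\mathcal H_j^\pm$ as $x\to\pm\infty$. For $\re p>0$, the quotient $\Psi/e(p)$ is the value at $y=0$ of $(1-\Pi)e^{py}$, where $\Pi$ is the orthogonal projection onto $\bigoplus W_j$. Its limits are rational in $p$ and equal to one at infinity. They have at most the poles and at least the zeros of $\beta_\pm$, so they equal $\beta_\pm$. The $x$-derivatives of the quotient tend to zero, since the limiting subspaces are fixed by the motion.
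\end{proof}

\begin{lemma}
Fix $(x,t)$. Let $F(p)=e(p)\chi(p)$, where $\chi$ is rational, finite at infinity, and has at most the poles of $\beta$, counted with order. Then $F$ is a constant multiple of $\Psi$ if and only if
\begin{align}
&F(p_j)=-C_j\Res_{p_j^*}F&&\text{for solitons},\label{ca}\\
&\gamma_j(p)F(p)+F(\omega_jp)=O\big((p-p_j)^{m_j}\big)&&\text{for breathers},\label{cb}\\
&F(-z)-\bar\omega_j\overline{\gamma_j(\bar z)}F(-\bar\omega_jz)\ \text{is regular at }z=\bar p_j&&\text{for breathers}.\label{cc}
\end{align}
\end{lemma}

\begin{proof}
The integral $\int_{-\infty}^xe(p)\overline{e(z)}dx$ differs from $1/(p+\bar z)$ by an entire function of $(p,\bar z)$. So the linear combinations of the entries of $\int e(p)\phi^\dagger dx$ that belong to a breather have the principal parts
\[
\Res_{z=\bar p_j}\ g(z)\Big[\frac{\overline{\gamma_j(\bar z)}}{p+z}+\frac1{p+\bar\omega_jz}\Big],
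\]
where $g$ has an arbitrary pole of order at most $m_j$. These are exactly the principal parts allowed by \eqref{cc}. Thus \eqref{cc} says that $F=\chi(\infty)e(p)-(\int e(p)\phi^\dagger dx)\alpha$ for some column $\alpha$. Conditions \eqref{ca} and \eqref{cb} then read $\chi(\infty)\phi-(G-C)\alpha=C\alpha$, that is, $\alpha=\chi(\infty)G^{-1}\phi$.
\end{proof}

\section{The spectral problem for arbitrary Schwartz data}

In this section $t=0$, and $u,v$ are arbitrary real Schwartz functions. The Jost solutions and their cross products are classical \cite{DTT,BDT}.

Let $S=\{p\ne0:|\arg p|\le\pi/3\}$. For $p\in S$, the Volterra equation
\begin{equation}
m(x)=w(p)+\int_{-\infty}^xe^{(J-p)(x-y)}U(y)m(y)\,dy \label{Vol}
\end{equation}
defines the unique solution $\psi_-(x,p)$ with $m=e^{-px}Y[\psi_-]\to w(p)$ at $-\infty$. For $p\in-S$, the solution $\psi_+$ is normalized in the same way at $+\infty$. Both are continuous in $p$ and holomorphic inside their sectors. The vectors $e^{-px}Y[\psi_\pm]$ are bounded in $x$, locally uniformly in $p$. As $p\to\infty$, their coordinates in the basis $w(\omega^jp)$ tend to $(1,0,0)$, uniformly in $x$. As $x\to+\infty$,
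\[
m=a(p)w(p)+b(p)e^{(\bar p-p)x}w(\bar p)+o(1).
\]
The radiation term $b$ is present only for $\arg p=\pm\pi/3$, and $a(\infty)=1$. By \eqref{form},
\begin{equation}
[\psi_-(p),\psi_+(p^*)]=3p^2a(p),\qquad [\psi_-(p),\psi_+(-p)]=3\bar p^2b(p)\quad(\arg p=\pm\tfrac\pi3). \label{ab}
\end{equation}
In particular, the coefficient of $w(p)$ in $e^{-px}Y[\psi_+]$ at $-\infty$ is $\overline{a(p^*)}$.

The next lemma takes the place of the usual genericity assumptions.

\begin{lemma}
The function $a$ has no zeros with $|\arg p|<\pi/6$, and $|a|\ge c$ near $p=0$ in $S$. Each zero with $|\arg p|=\pi/6$ is simple. At such a zero,
\begin{equation}
\psi_+(p^*)=\varkappa\psi_-(p),\qquad a'(p)=\bar\varkappa\|\psi_-(p)\|^2_{L^2(\mathbb R)},\qquad\varkappa\neq0. \label{norm}
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\psi_-(p)$ and $g=\psi_+(p^*)$. At $x=0$, \eqref{form} gives
\[
[f,f]=2\re p^3\int_{-\infty}^0|f|^2dx,\qquad [g,g]=2\re p^3\int_0^\infty|g|^2dx .
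\]
For $|\arg p|<\pi/6$ both are positive. The reversed Cauchy-Schwarz inequality for the signature $(+,-,-)$ yields
\begin{equation}
3|p^2a(p)|\ge2\re p^3\,\|f\|_{L^2(-\infty,0)}\|g\|_{L^2(0,\infty)}>0. \label{low}
\end{equation}

For $p\in S$, $|p|\le1$ and $s\ge0$, triangularization and Duhamel's formula give $\|\partial_p^ke^{(J-p)s}\|\le c_k(1+s)^{3k+2}$. Iterating \eqref{Vol} on $x\le0$ shows that all $p$-derivatives of $m$ are bounded there. It also shows that $m\to w(p)$ at $-\infty$ uniformly in these $p$. The corresponding statements hold for $\psi_+$. By \eqref{ab}, $p^2a(p)=a_0+a_1p+a_2p^2+O(p^3)$ in $S$. For small $p>0$, each norm in \eqref{low} is at least $cp^{-1/2}$, so $|a(p)|\ge c$. Hence one of $a_0,a_1,a_2$ is nonzero, and $|a|\ge c$ near zero in all of $S$.

At a zero with $|\arg p|=\pi/6$, the functions $f,g$ solve the same equation and $[f,f]=[g,g]=[f,g]=0$. The signature forces $g=\varkappa f$. Differentiating the spectral equation in $p$ and using \eqref{form} gives $[\partial_pf,g]_{x=0}=3p^2\int_{-\infty}^0f\bar g\,dx$. The derivative of the second argument in \eqref{ab} contributes $3p^2\int_0^\infty f\bar g\,dx$ in the same way. Their sum gives \eqref{norm}.
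\end{proof}

Now define a sectionally meromorphic solution by
\begin{equation}
\psi(x,p)=\begin{cases}
\psi_-(p),&p\in S,\\
\psi_+(p)/\overline{a(p^*)},&p\in-S,\\[2pt]
\dfrac{\psi_-(\epsilon p^*)\times\psi_+(\bar\epsilon p^*)}{(\bar\epsilon-\epsilon)\,p\,a(\epsilon p)},\quad\epsilon=\omega^{\mp1},&\frac\pi3\le\pm\arg p\le\frac{2\pi}3 .
\end{cases} \label{psi}
\end{equation}
Inside each sector it is plane with exponent $p$ and $c_-=1$. Also $e^{-px}\psi\to1$ as $p\to\infty$. On each of the four separating rays it has two boundary values.

For a solution \eqref{tau}, Lemma 1 gives $\Psi=\beta_-\psi_-$ and $a=\beta_+/\beta_-$ on $S$. The zeros of $a$ in $S$ therefore return the $p_j$ and $m_j$, and hence $\Psi$. Since $\Psi(\cdot,0,p_j)\not\equiv0$, conditions \eqref{ca} and \eqref{cb} return $C_j$ and $\gamma_j$. This proves the uniqueness of the data. As (ii) clearly implies (i), it remains to prove that (i) implies (iii).

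\section{Prohibition of radiation}

Assume (i), and let $R\to\infty$ along a sequence on which $\iint_{\Sigma_R}(u^2+v^2)=o(R^2)$. We show that $b=0$.

\subsection{Growth along segments}

First we control the derivatives of $u$ which occur in $V$. The function $E=\frac14\operatorname{erf}\big(x/(2\sqrt{|t|})\big)$ is smooth off the origin. A Fourier transform in $x$ shows that $(\partial_t^2-\partial_x^4)E=\partial_x\delta$. Multiply $E$ by a smooth cutoff which is supported in $\Sigma_1$ and equals one near the origin, and call the result $E_0$. Then $(\partial_t^2-\partial_x^4)E_0=\partial_x\delta+E_1$ with $E_1\in C_c^\infty$, and $\partial_x^2E_0\in L^1(\mathbb R^2)$. Since $u_{tt}-u_{xxxx}=(u^2)_{xx}$,
\[
u_x=(\partial_x^2E_0)*u^2-E_1*u,\qquad\text{so}\qquad\iint_{\Sigma_{R-1}}|u_x|=o(R^2).
\]

The term $u_{xx}$ is removed by a gauge. Take $\eta\in C_c^\infty(-1,1)$ with integral one, and let $\eta_0$ be the compactly supported primitive of $\delta-\eta$. With convolution in $x$ only, $\mu=\eta_0*v$ satisfies
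\[
\mu_x=v-\eta*v,\qquad\mu_t=u_{xx}+u^2-\eta''*u-\eta*u^2 .
\]
Put $\tilde Y=(Y_1,Y_2,Y_3-i\mu Y_1/(4\sqrt3))^T$. This preserves determinants and the form $[\cdot,\cdot]$. The vector $\tilde Y$ solves \eqref{sys} with new matrices $\tilde U,\tilde V$, independent of $p$, in which $u_{xx}$ has cancelled. Their size $\varrho=|\tilde U|+|\tilde V|$ is at most a constant times
\[
|u|+|v|+|u_x|+u^2+|\mu|+\mu^2+|\eta*v|+|\eta''*u|+|\eta*u^2| .
\]
Therefore
\begin{equation}
\iint_{\Sigma_{R-1}}\varrho\,dx\,dt=o(R^2). \label{rho}
\end{equation}

Call a direction in the $(x,t)$ plane \emph{admissible} for $p$ if $\ln|e(p)|$ increases along it at least as fast as both $\ln|e(\omega^{\pm1}p)|$. On a segment $\Gamma$ with such a direction, Gronwall's inequality gives
\begin{equation}
|\tilde Y/e(p)|_{\rm end}\le c\exp\Big(c\int_\Gamma\varrho\Big)\,|\tilde Y/e(p)|_{\rm start}, \label{Gr}
\end{equation}
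locally uniformly in $p\ne0$.

\subsection{A holomorphic approximation across the ray}

Let $\arg p_0=\pi/3$ and $a(p_0)a(\bar p_0)\ne0$. Such points are dense on the ray, because $a$ cannot vanish on a boundary interval. Put $\zeta=p/p_0-1$, so that the ray is $\im\zeta=0$.

Choose a closed disc $D$ about $p_0$ and a number $0<\varepsilon<1$, both so small that three conditions hold. The denominators in \eqref{psi} do not vanish at the points $\omega^jp$, $p\in D$. Some linear functional $\ell$ is nonzero on $\tilde Y[\psi](0,p)$ throughout $D$, including both boundary values. The directions $(\pm\varepsilon,-1)$ are admissible for all $p\in D$. The last condition can be met because the three rates at $p_0$ in the direction $(0,-1)$ are $\frac32|p_0|^2$, $0$ and $-\frac32|p_0|^2$.

Fix $p_1$ interior to both $D$ and $S$. The direction $(M,1)$ is admissible for $p_1$ if $M\ge1$ is large. Put $T=R/(2M)$. By averaging \eqref{rho}, there is a $\xi$ with $|\xi|\le\varepsilon T/2$ such that $\int\varrho=o(R)$ on each of the three segments joining $(\xi,T)$ to
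\[
(\xi-MT,0),\qquad(\xi-\varepsilon T,0),\qquad(\xi+\varepsilon T,0).
\]

Let $f(x,t,p_1)$ be the solution of the gauged Lax pair which equals $\tilde Y[\psi_-(p_1)]$ at $t=0$. For other $p$, let $f(x,t,p)$ be the solution for which $f/e(p)$ has the same value at $(\xi,T)$. Then $f$ is entire in $p$. By \eqref{Gr} on the first segment, this common value is at most $e^{o(R)}$. By \eqref{Gr} on the other two segments,
\[
|e^{-px}f(x,0,p)|\le e^{o(R)}\qquad\text{at }x=\xi\pm\varepsilon T,\ \text{uniformly in }D.
\]

For $p$ off the ray, expand $f(x,0,p)=\sum_{j=0}^2c_j\tilde Y[\psi](x,\omega^jp)$. The matrix with columns $e^{-\omega^jpx}\tilde Y[\psi](x,\omega^jp)$ is uniformly bounded. Its determinant is constant in $x$, and so equals the Vandermonde determinant of the $\omega^jp$. Its inverse is therefore uniformly bounded too. Hence $|c_j|\le e^{o(R)}|e^{(p-\omega^jp)x}|$ at both points $x=\xi\pm\varepsilon T$. These points have opposite signs and modulus at least $\varepsilon T/2$. Thus $|c_0|\le e^{o(R)}$ and $|c_1|+|c_2|\le e^{-\nu R|\im\zeta|+o(R)}$ for some fixed $\nu>0$.

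Set $Q(p)=\ell(f(0,0,p))$ and $\mathbf y(p)=\tilde Y[\psi](0,p)/\ell(\tilde Y[\psi](0,p))$. We have shown that in $D$
\begin{equation}
|Q|\le e^{o(R)},\qquad|Q\mathbf y-f(0,0,p)|\le e^{-\nu R|\im\zeta|+o(R)} . \label{app}
\end{equation}
The function $\mathbf y$ and the number $Q(p_1)\ne0$ do not depend on $R$.

\subsection{Vanishing of the jump}

The last step is in the spirit of Gonchar's results on rapid rational approximation \cite{Gon}. Suppose that a component of $\mathbf y$ has a nonzero jump $\Delta(\zeta)$ across the ray at $\zeta=0$. After multiplying this component and that of $f$ by a constant, $\re\Delta\ge1$ on an interval $[-r,r]$ interior to $D$, with $r\le1/2$.

Regard $Q$ as a function of $\zeta$. Multiply the chosen component of $Q\mathbf y-f$ by $\overline{Q(\bar\zeta)}e^{-\nu R\zeta^2}$, and apply Cauchy's theorem to the two halves of the disc $|\zeta|\le r$. On the circle, $|\im\zeta|+\re\zeta^2\ge r^2$. So \eqref{app} gives
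\[
\Big|\int_{-r}^r\Delta\,|Q|^2e^{-\nu R\zeta^2}d\zeta\Big|\le e^{-\nu r^2R+o(R)},
\qquad\text{hence}\qquad
\int_{-r/2}^{r/2}|Q|^2d\zeta\le e^{-\frac34\nu r^2R+o(R)} .
\]
Cauchy's estimate gives $|Q'|\le e^{o(R)}$ on $[-r/2,r/2]$, so $\max|Q|$ on this interval is exponentially small too. The two-constants theorem in $D$, slit along this interval, yields $Q(p_1)\to0$. This is a contradiction.

The two boundary values of $\psi$ at $p_0$ are therefore proportional. One is $\psi_-(p_0)$, and the other is a multiple of a cross product with $\psi_+(-p_0)$. By \eqref{ab}, $b(p_0)=0$. By continuity $b$ vanishes on the whole ray. The ray $\arg p=-\pi/3$ is treated in the same way in the half-plane $t<0$.

\section{Completeness of the soliton-breather solutions}

We continue to assume (i), so that $b=0$. In the first two subsections $t=0$.

\subsection{The wave function is rational}

Let $\arg p=\pi/3$. The solutions $\psi_-(p)$, $\psi_-(\bar p)$ and $\psi_+(-|p|)$ are now plane. Comparing their Wronskian at $\pm\infty$ gives $a(p)a(\bar p)=\overline{a(|p|)}$, which is nonzero by Lemma 3. So $a$ has no zeros on the boundary of $S$. By Lemma 3 and $a(\infty)=1$, it has finitely many zeros $p_j$, all with $\pi/6\le|\arg p_j|<\pi/3$. Let $m_j$ be their orders, and define $q_j$ and $\beta_\pm$ as in section III.

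We have found a basis of plane solutions with nonzero limits for every negative value of $p^3$. Cross products give such a basis for every positive value. Expanding in this basis and letting $x\to\pm\infty$ shows that any plane solution is a multiple of the basis element with the same exponent. By the uniqueness of Jost solutions, $\psi_+$ is plane on the boundary of $-S$. Hence both boundary values of \eqref{psi} on each ray are plane with $c_-=1$, and they coincide.

So $e^{-px}\psi$ is meromorphic for $p\neq0$. At zero it is $O(1/p)$ by Lemma 3 and its proof, and it is bounded in $S$, so it is regular there. Therefore it is rational. It has poles of order exactly $m_j$ at the $p_j^*$, and its only other possible poles are the $q_j$.

For a soliton, the numerator of \eqref{psi} at $q_j$ is $\psi_-(p_j)\times\psi_+(p_j^*)$. This vanishes by \eqref{norm}, so there is no pole. For a breather, $|\arg(\epsilon q_j^*)|<\pi/6$. The numerator then has a nonzero limit at $+\infty$, so the pole has order exactly $m_j$.

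Consequently $\Psi:=\beta_-\psi$ has poles only in $\re p<0$, and at most those of $\beta$. It does not vanish identically in $x$ at any $p_j$, nor at the $q_j$ of any breather.

\subsection{Derivation of the determinant}

Put
\[
K(x,y)=\sum\Res_p\Psi(x,p)e^{-py},\qquad (\mathcal Kf)(x)=f(x)+\int_{-\infty}^xK(x,y)f(y)dy .
\]
Partial fractions give $\mathcal Ke^{px}=\Psi(x,p)$ for $\re p>0$. Hence $L\mathcal K=\mathcal K\partial^3$ on exponential polynomials with such exponents. Also $L_xK=-\partial_y^3K$.

The finite-dimensional space $\mathcal F$ spanned by the functions $\overline{K(x,\cdot)}$ is thus invariant under $\partial^3$. It splits into generalized eigenspaces $\mathcal F_j$ for the distinct eigenvalues $p_j^3$. Choose a column $\phi$ of basis functions adapted to this splitting, with $\phi'''=\Lambda\phi$. Write $K(x,y)=-\phi(y)^\dagger\alpha(x)$. Then the vectors $\alpha(x)$ span the whole column space, and $L\alpha=-\Lambda^\dagger\alpha$.

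We next obtain the bilinear residue identity of KP theory \cite{DJKM}. Let $p$ be generic and $z_j=\omega^jp$. The constant $[\psi(z_j),\psi(z_l^*)]$ is $O(|e^{(z_j-z_l)x}|)$ at both ends, so it vanishes for $j\ne l$. For $j=l$ it equals $3z_j^2$. The solution with $Y=(0,0,1)^T$ at $x=y$ is therefore
\[
\sum_j\frac{\psi(x,z_j)\overline{\psi(y,z_j^*)}}{3z_j^2},
\]
and this is entire in $p$. Multiply by $p^2$ and integrate over a large circle. Since $\beta_-(p)\overline{\beta_-(p^*)}=1$, the residues of $\Psi(x,p)\overline{\Psi(y,p^*)}$ sum to zero.

The residues in the left half-plane sum to $-(\mathcal K\phi)(y)^\dagger\alpha(x)$, and those in the right half-plane to $\alpha(y)^\dagger(\mathcal K\phi)(x)$. Since the $\alpha(y)$ span, it follows that $\mathcal K\phi=C\alpha$ with a constant Hermitian matrix $C$. Equivalently,
\begin{equation}
\Big(C+\int_{-\infty}^x\phi\phi^\dagger dx\Big)\alpha=\phi. \label{Mar}
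\end{equation}
Applying $L$ to $\mathcal K\phi=C\alpha$ gives $\Lambda C+C\Lambda^\dagger=0$. Now $\re p_j^3\le0$, with equality only for solitons. So $C$ vanishes except for diagonal entries $C_j$ in the soliton positions.

For a soliton we may take $\phi_j=e^{p_jx}$. By \eqref{norm} and \eqref{psi},
\[
\alpha_j=-\Res_{p_j^*}\Psi=\Psi(p_j)/\|\Psi(p_j)\|^2 .
\]
Therefore $C_j=\|\Psi(p_j)\|^2>0$.

For a breather, $\mathcal K\mathcal F_j=0$. Every element of $\mathcal F_j$ has the form
\[
\Res_{p=p_j}\frac{f(p)e^{px}+g(p)e^{\omega_jpx}}{(p-p_j)^{m_j}},\qquad f,g\in\mathcal R=\mathbb C[p]/(p-p_j)^{m_j}.
\]
The operator $\partial^3$ multiplies $(f,g)$ by $p^3$, which generates the algebra $\mathcal R$. So $\mathcal F_j$ is a submodule of $\mathcal R^2$. If it contained a nonzero pair $(f,0)$ or $(0,g)$, it would contain $e^{p_jx}$ or $e^{q_jx}$. But $\mathcal K$ annihilates neither of these. Both projections $\mathcal F_j\to\mathcal R$ are therefore injective. The first is onto, because the pole at $p_j^*$ has order exactly $m_j$. Thus both are bijective, and $\mathcal F_j=\{(\gamma_jg,g)\}$ with a unit $\gamma_j$. This is the span of \eqref{br} at $t=0$.

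We have obtained data in the sense of section III. Let $L^\circ$ and $\Psi^\circ$ belong to the corresponding solution \eqref{tau}. By \eqref{Mar}, $\Psi=\Psi^\circ$ at $t=0$.

\subsection{Extension to all times}

The Cauchy problem for \eqref{Bq} is ill posed and no pointwise bound has been assumed, so uniqueness needs a proof. Extend $\Psi$ to all $t$ by the Lax pair of the given solution. Then $Y[\Psi](x,t,p)$ is obtained from $Y[\Psi](0,0,p)$ by a matrix which is entire in $p^3$. Each of \eqref{ca}--\eqref{cc} links points with equal cubes. These conditions therefore persist, and no new poles arise.

We claim that $\chi=\Psi/e(p)$ is bounded as $p\to\infty$ for each fixed $(x,t)$. Let $t>0$; the other case follows by time reversal. The time equation in the basis $w(\omega^jp)$ gives $|\chi|\le ce^{c|p|^2}$ for large $p$. It also shows that $\chi$ is bounded where $(0,1)$ is admissible, that is, for $-5\pi/12\le\arg(\pm p)\le-\pi/12$.

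Next let $\arg p=\pi/8$, where we use a positivity argument of Weyl's type. By \eqref{rho} there are points $x_R\in[-R/2,-R/4]$ with $\int_0^t\varrho(x_R,s)ds=o(R)$. At time zero $\tilde Y[\Psi]$ decays exponentially at $-\infty$. Gronwall's inequality therefore gives $\tilde Y[\Psi](x_R,s)\to0$ for $0\le s\le t$. As $\re p^3>0$, the quantity $[\Psi,\Psi]$ increases with $x$, so it is nonnegative in the whole strip $0\le s\le t$.

Write $Y[\Psi]=\sum c_jw(\omega^jp)$. Both $\omega p$ and $\omega^2p$ have negative real parts. Applying \eqref{form} to $\partial^3$ shows that the form is negative definite on the span of $w(\omega p)$ and $w(\omega^2p)$. Hence $|c_1|+|c_2|\le c|c_0|$, with $c$ independent of $|p|$ by homogeneity. The bounded ratios $r_j=c_j/c_0$ satisfy
\[
\partial_xr_j=(\omega^j-1)p\,r_j+O(1/p),\qquad j=1,2,
\]
locally uniformly in the strip. Integration over $[x-1,x]$ gives $r_j=O(p^{-2})$. Then $\Psi_t/\Psi=i\sqrt3p^2+O(1)$, so $\chi$ is bounded on this ray. The opposite ray is treated in the same way with $x$ reversed.

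The remaining sectors have openings $5\pi/24$ and $11\pi/24$, both less than $\pi/2$. The Phragm\'en-Lindel\"of principle proves the claim.

Thus $\chi$ is rational, and Lemma 2 gives $\Psi=\rho(x,t)\Psi^\circ$. The operator $L\rho-\rho L^\circ$ annihilates $\Psi^\circ$ for all $p$, and letting $p\to\infty$ shows that it is zero. Its $\partial^2$ coefficient gives $\rho_x=0$. Since $\Psi$ is nontrivial at each time, $\rho\ne0$, and so $L=L^\circ$. This completes the proof of Theorem 1.

\section{Prohibitions caused by the two nonlocalities}

\subsection{Proof of Theorem 2}

We have $\iint_{\Sigma_R}(u^2+v^2)=4\iint_{\Sigma_R}A^2$. By section II and Theorem 1, it suffices to find the data which are fixed by
\[
(\hat u,\hat v)=(u,-v)(x,-t)\qquad\text{or}\qquad(\hat u,\hat v)=(u,-v)(-x,t).
\]

Since $\tau$ is real, $\tau(x,-t)$ is the determinant built from $\overline{\phi(x,-t)}$. Its data are $\bar p_j$, $m_j$, $C_j$ and $\overline{\gamma_j(\bar p)}$. The uniqueness of the data gives the pairing and \eqref{Tc}.

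Under the space reflection, $\hat\psi_-(x,p)=\psi_+(-x,-p)$, so $\hat a(p)=\overline{a(\bar p)}$. Invariance thus requires the pairing $p_{j'}=\bar p_j$, $m_{j'}=m_j$. Assume this pairing. Then $\hat\beta_\pm=\beta_\pm$ and $\beta_\pm(-p)=1/\beta_\pm(p)$. From $\Psi=\beta_\pm\psi_\pm$ we get, at $t=0$,
\begin{equation}
\hat\Psi(x,p)=\beta(p)\Psi(-x,-p). \label{refl}
\end{equation}
For a soliton, \eqref{refl} and \eqref{ca} give
\[
\hat\Psi(x,p_{j'})=\frac{\beta'(\bar p_j)}{C_j}\Psi(-x,p_j),\qquad
\Res_{p_{j'}^*}\hat\Psi=-\frac{\Psi(-x,p_j)}{\beta'(p_j)} .
\]
Hence $\hat C_{j'}=|\beta'(p_j)|^2/C_j$.

For a breather, insert \eqref{refl} into condition \eqref{cc} for $j'$. Both $\beta(p)$ and $\beta(\omega_jp)$ vanish at $p_j$ to order exactly $m_j$. The result is therefore condition \eqref{cb} for $\hat\Psi$, with
\[
\hat\gamma_j(p)\equiv-\frac{\bar\omega_j\,\beta(\omega_jp)}{\overline{\gamma_{j'}(\bar p)}\,\beta(p)}\mod(p-p_j)^{m_j}.
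\]
So invariance is equivalent to \eqref{Pc}. The conditions for $j$ and $j'$ are complex conjugates of each other. Thus arbitrary data in the upper half-plane determine those in the lower half-plane. Theorem 2 is proved.

The identity $a(p)=\overline{a(\bar p)}$ uses only the symmetry of the initial value; for $\hat T_d$ it holds because $v(x,0)=0$. By Lemma 3, the number of soliton zeros of $a$ is therefore finite and even for \emph{every} Schwartz initial value of an ABB system, even when radiation is present.

\subsection{Free phases and pursuant interactions}

Suppose that there are no breathers. Write $p_j=k_j(1-i\delta_j/\sqrt3)$ with $\delta_j=\pm1$, and $C_j=|\beta'(p_j)|e^{-2\xi_{j0}}$. Expanding $\det G$ with Cauchy's determinant formula gives
\begin{equation}
\tau\sim\sum_{\nu_j=\pm1}\ \prod_{\substack{j<l\\ \nu_j=\nu_l}}|p_j-p_l|\prod_{\substack{j<l\\ \nu_j\ne\nu_l}}|p_j+\bar p_l|\ \exp\Big(\sum_j\nu_j\xi_j\Big), \label{cosh}
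\end{equation}
where $\xi_j=\ln|e(p_j)|+\xi_{j0}=k_jx+2\delta_jk_j^2t+\xi_{j0}$. This is the form of Hirota's solution used in \cite{Lou}. The conditions of Theorem 2 become $k_{j'}=k_j$, $\delta_{j'}=-\delta_j$ and
\[
\xi_{j'0}=-\xi_{j0}\quad\text{for }\hat P_s,\qquad\xi_{j'0}=\xi_{j0}\quad\text{for }\hat T_d .
\]
The solutions of \cite{Lou} are those with all phases zero, which have both symmetries. Each nonlocality by itself allows one free phase per pair.

For one pair the phase is only a translation, and the collision is head on. For $N\ge2$ pairs, let $j=1,\dots,N$ label the right-moving solitons. In the case $\hat P_s$, take $\xi_{j0}=\theta_j-k_js$ and consider $A(x+s,t)$. In the case $\hat T_d$, take $\xi_{j0}=\theta_j+2k_j^2s$ and consider $A(x,t+s)$. In both cases the $\xi_j$ do not depend on $s$, while all $\xi_{j'}\to+\infty$ as $s\to\infty$. The terms of \eqref{cosh} with all $\nu_{j'}=1$ dominate. They form the local $N$-soliton function, with the arbitrary phases $\theta_j$ shifted by constants. Hence every pursuant $N$-soliton collision of \eqref{Bq} is a locally uniform limit of translated ABB solutions; left-moving collisions are obtained in the same way.

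\subsection{Odd soliton numbers on negative backgrounds}

The decay of the initial value is essential for the parity rule. Let $\sigma>0$, and take distinct points $p_j$ on the right branch of the hyperbola $(\re p)^2-3(\im p)^2=\sigma/2$. Form $\tau$ from the functions $e(p_j)$, so that \eqref{cosh} holds with $\xi_j=\ln|e(p_j)|+\xi_{j0}$. Now $\re p_j^3=\frac\sigma2\re p_j$, so $\tau_s=\frac\sigma2\tau_x$ in the KP equation of Lemma 1. Therefore $u=-\sigma+6(\ln\tau)_{xx}$ and $v=6(\ln\tau)_{xt}$ solve \eqref{Bq}.

Choose the real point of the hyperbola, $N$ conjugate pairs and zero phases. The sum in \eqref{cosh} is then positive and even in both $x$ and $t$. So both ABB systems have regular $(2N+1)$-soliton solutions on the background $A=-\sigma/2$. For $N=0$,
\[
A=-\frac\sigma2+\frac{3\sigma}2\operatorname{sech}^2\Big(\sqrt{\frac\sigma2}\,x\Big).
\]

\section{Summary and discussion}

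A real smooth ABB solution on the plane with Schwartz initial value is either one of the explicit solutions of Theorem 2, or it satisfies $\iint_{\Sigma_R}A^2\ge cR^2$ for all large $R$. In the second case the mean of $\|A(t)\|_{L^2}^2$ over $|t|\le R$ grows at least linearly in $R$. Theorem 2 therefore lists all such solutions with bounded $L^2$ norm.

The prohibitions have different origins. Radiation is excluded already for the local equation, by its instability. The pairing is caused by the nonlocality, and it applies to breathers of every order as well as to solitons. The even soliton number needs the zero background too, since there no soliton can stand still and be its own partner. The prohibition of pursuant interactions stated in \cite{Lou} holds for two solitons, but not for four or more.

We have not decided whether the lower bound $cR^2$ is sharp. The complex systems involving charge conjugation, and the modified Boussinesq models proposed in \cite{Lou}, are also left open. Our proof uses the reality of $u$ and $v$ through the Hermitian form \eqref{form}.

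\end{document}
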